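# Self-reciprocal Littlewood polynomials have at least $(\log n)^{2-o(1)}$ unimodular zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdélyi proved that the number of unimodular zeros of self-reciprocal polynomials with coefficients in a finite set $S$ tends to infinity, provided that for every $k$ the number of nonzero sums of $k$ consecutive coefficients does so. For a class of sets $S\subset\mathbb Z$ that contains all two-element sets, we remove this hypothesis and give a rate. A self-reciprocal polynomial with $N$ nonzero coefficients from such a set has at least $c(\log N)^2/(\log\log N)^8$ unimodular zeros. In particular this holds for all self-reciprocal Littlewood polynomials, of even or odd degree. On the way we obtain a quantitative form of Erdélyi's theorem for every finite $S\subset\mathbb Z$.

## 1. Introduction and Notation

A polynomial $P(z)=\sum_{j=0}^np_jz^j$ is *self-reciprocal* if $p_j=p_{n-j}$ for all $j$. It is a *Littlewood polynomial* if every $p_j$ is $\pm1$. We write $\mathrm{NZ}(P)$ for the number of its zeros on the unit circle. Our lower bounds hold even if multiple zeros are counted once. Put
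$$\mathrm{NC}_k(P):=|\{u:\ 0\le u\le n-k+1,\ \ p_u+\dots+p_{u+k-1}\ne0\}|,\qquad \mathrm{NC}(P):=\mathrm{NC}_1(P).$$
The main theorem of Erdélyi [6] is the following.

**Theorem 1.1.** *Let $P_{2n}$ be self-reciprocal polynomials of degree at most $2n$ with coefficients in a finite set $S\subset\mathbb R$. If*
$$\mathrm{NC}_k(P_{2n})\to\infty\quad\text{for every }k,\tag{1.1}$$
*then $\mathrm{NZ}(P_{2n})\to\infty$.*

In general (1.1) cannot be weakened to $\mathrm{NC}(P_{2n})\to\infty$. As noted in [6], the cosine polynomial $\cos t+(1+\cos(4n+2)t)/(2\cos t)$ has only two zeros in a period.

For $S\subset\mathbb Z$, lower bounds in terms of $|P(1)|$ were found by Sahasrabudhe [11] and Erdélyi [7]. Bedert [3] improved them to
$$\mathrm{NZ}(P)\ge c_S\,\frac{\log\log|P(1)|}{\log\log\log|P(1)|}.$$

Littlewood polynomials need not satisfy (1.1), and they may vanish at $1$. The least number of unimodular zeros of a self-reciprocal Littlewood polynomial of degree $n$ has therefore been a separate problem; see [4] and the introduction of [6]. Mukunda [10] and Drungilas [5] gave constant lower bounds, and Bedert [2] proved the conjecture that this number tends to infinity. We show that it is at least $(\log n)^{2-o(1)}$.

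Several ideas are taken from earlier work. As in [3, 6, 7, 11], we multiply by a polynomial with the same sign changes and show that the coefficients are piecewise periodic. Comparing the middle and the end coefficients in mean square follows the approach of [2]. We also use Hankel determinants in the manner of Kronecker and Pólya, Riesz products, and the damping by outer functions from [9]. Finally, we need the McGehee–Pigno–Smith form [9] of Littlewood's $L^1$ conjecture, which was proved independently by Konyagin [8].

**Theorem 1.2.** *There is an absolute constant $c>0$ such that, for all integers $\lambda_1<\dots<\lambda_m$ and all $c_1,\dots,c_m\in\mathbb C$,*
$$\int_0^1\Big|\sum_{j=1}^mc_je^{2\pi \mathrm i\lambda_jt}\Big|\,dt\ge c\sum_{j=1}^m\frac{|c_j|}j.$$

We work on $\mathbb T=\mathbb R/\mathbb Z$ and write $e(t)=e^{2\pi\mathrm it}$ and $\langle u,v\rangle=\int_{\mathbb T}u\bar v$. The *spectrum* of $u$ is the support of $\hat u$. For an interval $I$ let
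$$\|u\|_I:=\max\{|\langle u,\psi\rangle|:\ |\psi|\le1,\ \psi\text{ has spectrum in }I\}.$$
Put $F_y(t):=(\sin\pi yt/(y\sin\pi t))^2$, so that $yF_y$ is the Fejér kernel. The constants $c,C$ and all implied constants depend only on $S$.

## 2. New Results

We call a finite set $S\subset\mathbb Z$ *admissible* in each of the following cases.

1. $S\subset[0,\infty)$ or $S\subset(-\infty,0]$.
2. $S=\{-s,s\}$.
3. $S\subset[-\alpha,-\alpha']\cup[\beta',\beta]$, where $0<\alpha'\le\alpha$, $0<\beta'\le\beta$, and
$$(\alpha+\beta)\min(\alpha,\beta)<2\alpha'\beta'.\tag{2.1}$$

Every set of two integers is admissible. So is $\{-1,m,m+1,\dots,2m-2\}$ for $m\ge2$.

**Theorem 2.1.** *Let $S$ be admissible and let $P$ be self-reciprocal with coefficients in $S$. If $\mathrm{NC}(P)$ is sufficiently large in terms of $S$, then*
$$\mathrm{NZ}(P)\ge c\,\frac{(\log \mathrm{NC}(P))^2}{(\log\log \mathrm{NC}(P))^8}.$$

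**Corollary 2.2.** *There is an absolute constant $c>0$ such that every self-reciprocal Littlewood polynomial of sufficiently large degree $n$ has at least $c(\log n)^2/(\log\log n)^8$ zeros on the unit circle.*

The proof passes through a quantitative form of Theorem 1.1, which does not require admissibility.

**Theorem 2.3.** *Let $S\subset\mathbb Z$ be finite, let $P$ be self-reciprocal with coefficients in $S$, and let $d\ge\max(2,\mathrm{NZ}(P))$. There is a $k\le\exp(C\sqrt d\log^2d)$ such that*
$$\mathrm{NC}_k(P)\le\exp(C\sqrt d\log^4d).$$
*Moreover, $|P(1)|\le\exp(C\sqrt d\log^4d)$.*

Unlike Theorem 1.1, these results need integer (equivalently, rational) coefficients. We do not claim that the exponent $2$ is optimal, or that admissibility is necessary in Theorem 2.1.

## 3. Lemmas

**Lemma 3.1.** *Let $Z$ be a multiset of $s$ points of $\mathbb T$, with $s$ even, and let $\nu\in\mathbb N$. There is a real trigonometric polynomial $Q$ of degree at most $2\nu s$, with $|Q|\le1$, that vanishes on $Z$ and changes sign exactly at the points of odd multiplicity. It satisfies*
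$$\|1-Q^2\|_1\le \frac{Cs}\nu,\qquad(1-Q(t)^2)\operatorname{dist}(t,Z)\le \frac{Cs}\nu,\qquad\sum_{y\le|i|<2y}|\hat Q(i)|\le C\sqrt s\quad(y\ge1).$$

*Proof.* Let $U(\theta)=\gamma\int_0^\theta(\sin\nu u/\sin u)^4\cos u\,du$, with $\gamma$ chosen so that $U(\pi/2)=1$. Then $\gamma\le C\nu^{-3}$. The function $U$ is a sine polynomial with odd frequencies below $4\nu$, and it increases on $[-\pi/2,\pi/2]$. Also $1-U(\theta)\le C(\nu\theta)^{-3}$ on $(0,\pi/2]$.

Take $Q(t)=\prod_{z\in Z}U(\pi(t-z))$. Then
$$1-Q(t)^2\le C\sum_{z\in Z}\min\big(1,(\nu\operatorname{dist}(t,z))^{-3}\big),$$
which gives the first two bounds. The total variation of $Q$ is at most $2s$, so $\|Q(\cdot+1/(4y))-Q\|_2^2\le s/y$. The third bound follows by Parseval's formula and the Cauchy–Schwarz inequality. ∎

The next lemma is a form of Paley's inequality.

**Lemma 3.2.** *Let $w$ be a trigonometric polynomial with $\hat w=0$ on $(p,p+x]$. If the intervals $[u_i/2,v_i]\subset(0,x/2]$ are disjoint, then*
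$$\sum_i\|w\|^2_{[p-v_i,\,p-u_i]}\le C\|w\|^2_{[p-x,\,p+x]}.$$

*Proof.* Let $V$ be a de la Vallée Poussin kernel with spectrum in $[-x,x]$ and $\hat V=1$ on $[-x/2,x/2]$. Put $g(t)=\sum_{m\ge0}\hat V(m)\hat w(p-m)e(mt)$. By duality, $\|g\|_1\le C\|w\|_{[p-x,p+x]}$.

Factor $g=g_1g_2$ in $H^2$ with $\|g_1\|_2^2=\|g_2\|_2^2=\|g\|_1$. Let $\Pi_i$ be the projection onto the frequencies in $[u_i/2,v_i]$. Suppose $|\psi|\le1$ and $\psi$ has spectrum in $[u_i,v_i]$. In $\langle g_1g_2,\psi\rangle$ the frequencies of $g_1$ above $v_i$ contribute nothing, and those below $u_i/2$ interact only with $\Pi_ig_2$. Hence
$$|\langle g,\psi\rangle|\le\|g\|_1^{1/2}\big(\|\Pi_ig_1\|_2+\|\Pi_ig_2\|_2\big).$$
Now square and sum over $i$. ∎

In Lemmas 3.3–3.6, $f(t)=\sum a_ie(it)$ is a trigonometric polynomial whose coefficients $a_i=a_{-i}$ lie in a finite set $S\subset\mathbb Z$ containing $0$. Its set $Z$ of sign changes has at most $d$ elements, where $d$ is a large integer. The symbol $o(\cdot)$ refers to $d\to\infty$. Put
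$$\ell=\log d,\quad\kappa=\ell^{-1/2},\quad W=d^{30+2|S|},\quad H=W^{10},\quad B=H^{10},\quad A=B^{100}.$$

Call a fraction in $\mathbb T$ with denominator at most $d^2$ *near* if it lies within $d^{-4}/3$ of $Z$. There are at most $d$ near fractions. Call $v\le d^2$ *exceptional* if at least $\varphi(v)/\ell$ of the reduced fractions with denominator $v$ are near. Since $\varphi(v)\ge cv/\log\ell$, the exceptional integers have sum at most $d\ell^2$. So there are at most $\sqrt{2d}\,\ell$ of them.

Let $q$ be their least common multiple. Let $\Gamma\subset\mathbb T$ consist of the fractions whose denominators divide an exceptional integer. Then
$$|\Gamma|\le d\ell^2,\qquad q\le\exp(3\sqrt d\,\ell^2).$$

Apply Lemma 3.1 with $\nu=d^{20}$, first to $Z$ and then to $\Gamma$ with every point doubled. This gives $Q_0$ and $Q_1$, with signs chosen so that $fQ_0\ge0$ and $Q_1\ge0$. Put $Q=Q_0Q_1$ and $w=fQ\ge0$. Then $\deg Q\le d^{22}$ and
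$$\int w\le\int fQ_0\le C\sum|\hat Q_0(i)|\le K:=C\sqrt d\,\ell.$$
Let $\Sigma$ be the spectrum of $w$ and let $\Lambda=\Sigma+\{-W,\dots,W\}$. A *gap* is an interval of integers disjoint from $\Lambda$.

**Lemma 3.3.** *If $\|w\|_{[p-W,p+W]}<\kappa$, then on $[p-W/2,p+W/2]$ the sequence $(a_i)$ agrees with an $S$-valued sequence of the form $b(i)=\sum_{r\in\Gamma}\rho_re(ri)$.*

*Proof.* *Step 1: the Hankel determinants vanish.* Let $D=\lfloor d\ell^4\rfloor$ and $|m-p|\le3W/4$. Split the matrix $(a_{m+i+j})_{0\le i,j<D}$ according to $f=wQ+f(1-Q^2)$.

If $(U_{ij})$ has operator norm at most $1$, then $|Q(t)\sum U_{ij}e((m+i+j)t)|\le D$. So the first part has trace norm at most $\kappa D$.

The second part equals $\int f^*(t)(1-Q(t)^2)e(-mt)E(t)\,dt$. Here $E(t)=(e(-(i+j)t))_{i,j}$ has rank one, and $f^*$ is the part of $f$ with frequencies within $3d^{22}$ of $m$. We have $\|f^*\|_1\le\|f^*\|_2\le Cd^{11}$. Replace $E(t)$ by its value at the nearest point of $Z\cup\Gamma$. The resulting matrix has rank at most $s:=|Z\cup\Gamma|\le2d\ell^2$. By Lemma 3.1 the error has trace norm at most $Cd^{11}D^2s/\nu\le1$.

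So all singular values of the Hankel matrix are at most $CD$, and those after the first $s$ have sum at most $D/4$. The determinant has modulus at most $(CD)^s2^{s-D}<1$. Being an integer, it is zero.

*Step 2: periodicity.* Let $\Delta_k(m)=\det(a_{m+i+j})_{0\le i,j<k}$, with $\Delta_0=1$. The Desnanot–Jacobi identity reads
$$\Delta_{k+1}(m)\Delta_{k-1}(m+2)=\Delta_k(m)\Delta_k(m+2)-\Delta_k(m+1)^2.$$
Hence, if $\Delta_{k+1}$ vanishes on an interval, then $\Delta_k$ either has no zero there or vanishes everywhere except possibly at the left endpoint. So there is a $k<D$ such that $\Delta_{k+1}(m)=0\ne\Delta_k(m)$ whenever $|m-p|\le2W/3$.

For each such $m$ there is a unique relation $a_{i+k}=\sum_{j<k}c_ja_{i+j}$ valid for $m\le i<m+k$. It also holds for $i=m+k$, so it does not depend on $m$. If $k>0$, then $c_0\ne0$, because $\Delta_k(m+1)=\pm c_0\Delta_k(m)$.

Use this recurrence to extend $(a_i)_{|i-p|\le2W/3}$ to a sequence $b$ on $\mathbb Z$. The sequence $\prod_{\sigma\in S}(b-\sigma)$ lies in a shift-invariant space of dimension at most $D^{|S|}<W$. It vanishes at $W$ consecutive integers, so it is identically zero. Thus $b$ is $S$-valued, and hence periodic.

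Write $b(i)=\sum\rho_re(ri)$, with fewer than $D$ nonzero terms. The $\rho_r$ belonging to one denominator $v$ are Galois conjugates. So every denominator that occurs has $\varphi(v)<D$, and therefore $v\le d^2$.

*Step 3: the frequencies lie in $\Gamma$.* Suppose not. Choose a denominator $v$ of a frequency outside $\Gamma$ that is maximal under divisibility. No proper multiple of $v$ occurs at all.

Let $r$ have denominator $v$, and put $\zeta=e(r)$. Let $\Psi$ be the product of the cyclotomic polynomials $\Phi_{v'}$ over the occurring denominators $v'$ that do not divide $v$. The resultant of $\Phi_v$ and $\Phi_{v'}$ is $\pm1$ when neither index divides the other [1], so $\Psi(\zeta)$ is a unit. Apply $\Psi(x)(x^v-1)/(x-\zeta)$, with $x$ acting as the shift, to $b$. This shows that $v\rho_r$ is an algebraic integer.

Hence $\prod|v\rho_r|\ge1$, where the product is over the $r$ with denominator $v$. Each factor is at most $d^3$, and fewer than $\varphi(v)/\ell$ of these $r$ are near. By the inequality of the means, the remaining ones satisfy $\sum|\rho_r|\ge c/\log\ell$. At these $r$ we have $|Q(-r)|\ge1/2$ by Lemma 3.1.

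For $|i-p|\le W/2$ we have $\hat w(i)=\sum_r\rho_rQ(-r)e(ri)$. Test $w$ against $\frac12\sum_r\epsilon_re(p(t+r))F_{d^{10}}(t+r)$ with suitable unimodular $\epsilon_r$. The frequencies $r$ are $d^{-4}$-separated, so this function is bounded by $1$ and the cross terms are $O(D^2d^{-12})$. We obtain $\|w\|_{[p-W,p+W]}\ge c/\log\ell>\kappa$, a contradiction. ∎

Since $Q$ vanishes on $\Gamma=-\Gamma$, the conclusion of Lemma 3.3 implies $\hat w(p)=0$. So for each $p\in\Sigma$ there is a $\psi_p$ with spectrum in $[p-W,p+W]$ such that
$$|\psi_p|\le1,\qquad\langle w,\psi_p\rangle\ge\kappa.\tag{3.1}$$
The sequences $b$ obtained from neighbouring points of a gap agree at more than $|\Gamma|$ consecutive integers, so they coincide. Thus on every gap $(a_i)$ agrees with a single $S$-valued sequence with frequencies in $\Gamma$.

**Lemma 3.4.** *We have $\log|\Lambda|\le C\sqrt d\,\ell^{3/2}$.*

*Proof.* Let $V$ be a de la Vallée Poussin kernel with spectrum in $[-4W,4W]$ and $\hat V=1$ on $[-2W,2W]$. Put $w_j(\theta)=\sum_u\hat V(u)\hat w(jW+u)e(u\theta)$. Then
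$$\sum_jw_j(\theta)e(jWt)=\frac1W\sum_{r=0}^{W-1}w(t+r/W)\,V(\theta-t-r/W),$$
and this has norm at most $CK$ in $L^1(\mathbb T^2)$.

Let $j_1<\dots<j_m$ be the indices with $w_j\not\equiv0$. Apply Theorem 1.2 in $t$ and integrate in $\theta$ to get $\sum_i\|w_{j_i}\|_1/i\le CK$. By (3.1), each $j_i$ is within $5$ of an index $j$ with $\|w_j\|_1\ge\kappa$. So $\log m\le CK/\kappa$. Finally, $|\Lambda|\le CWm$. ∎

Call $j\ge1$ *sparse* if the part of $\Lambda$ in any interval of length $A^{j+1}$ can be covered by $B$ intervals of length $A^j$.

**Lemma 3.5.** *All but $O(\sqrt d\,\ell^{5/2})$ of the integers $j\in[1,d]$ are sparse.*

*Proof.* *Step 1: a stopping time.* Let $d\mu=w\,dt$. The points $\theta+B^{-i}\mathbb Z$ divide $\mathbb T$ into *arcs of level $i$*. Let $I_i(t)$ be the one containing $t$.

Suppose $|\chi|\le1$ and $\chi$ is constant on arcs of level $i$. Its Fejér mean $\tilde\chi$ of order $B^{i+1}$ satisfies
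$$|\tilde\chi(t)-\chi(t)|\le C\min\Big(1,\frac1{B^{i+1}\operatorname{dist}(t,\theta+B^{-i}\mathbb Z)}\Big).$$
The average of the right side over $\theta$ is $O(B^{-1}\log B)$. So we can fix $\theta$ such that
$$\int|\tilde\chi-\chi|\,d\mu\le B^{-1/2}\quad\text{for all }i\le d^2\text{ and all such }\chi.\tag{3.2}$$

Let $\tau(t)\in[1,\infty]$ be the least $i$ with $\mu(I_i(t))>HB^{-i}$. Put
$$T_l=\big\{t:\ \tau(t)\le l,\ \ \mu(I_l(t))>B^{-\tau(t)-3},\ \ \mu(I_{l+3}(t))\le\tfrac12\mu(I_l(t))\big\}.$$
For $l\ge\tau(t)$ the numbers $\mu(I_l(t))$ are nonincreasing and at most $HB^{1-\tau(t)}$. Hence each $t$ lies in $O(\log B)$ of the sets $T_l$. Therefore all but $O(K\ell/\kappa)$ indices $i$ satisfy
$$\mu\{i<\tau\le i+200\}\le\kappa/10,\qquad\mu(T_{i+4})\le\kappa/10.\tag{3.3}$$
It suffices to show that $j$ is sparse when $i=100j-6$ satisfies (3.3).

*Step 2: test functions.* The set $E_r=\{\tau\le r\}$ is a union of arcs of level $r$ and has Lebesgue measure at most $K/H$. Take the outer function that has modulus $1/H$ on $E_r$, has modulus $1$ elsewhere, and is positive at the origin. Its value there is $H^{-|E_r|}$. Let $O_r$ be its Fejér mean of order $B^{r+1}$. Then $O_0=1$, $|O_r|\le1$, and the spectrum of $O_r$ lies in $[0,B^{r+1}]$. Moreover, using (3.2) for the second bound,
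$$\|1-O_r\|_2^2\le\frac{2K\log H}H,\qquad\int_{E_r}|O_r|\,d\mu=o(\kappa).$$

The *rank* of $p\in\Sigma$ is the supremum of the $r\ge1$ for which $(p,p+2B^{r+1}]$ misses $\Sigma$. It is $0$ if there is no such $r$. If $p$ has rank at least $r$, then only frequencies in $[p-W,p]$ contribute to $\langle w,\psi_p(O_r-1)\rangle$. This quantity therefore has modulus at most $K\sqrt{W+1}\,\|O_r-1\|_2=o(\kappa)$.

Let $\mathcal P$ be a set of elements of rank at least $r$, lying in an interval of length $Y\ge W$. Let $\Phi$ be the average of $\psi_p$ over $p\in\mathcal P$. Then
$$|\Phi|\le1,\qquad\|\Phi\|_2^2\le5W/|\mathcal P|,\qquad|\langle w,\Phi O_r\rangle|\ge\kappa/2.\tag{3.4}$$

Let $U$ be a union of arcs of level $l$, each of $\mu$-measure at most $m$, where $B^l\le Y$. After centring the spectrum of $\Phi$, sum the inequality $\max_I|\Phi|^2\le|I|^{-1}\int_I|\Phi|^2+2\int_I|\Phi\Phi'|$ over these arcs. This gives $\int_U|\Phi|^2d\mu\le CmY\|\Phi\|_2^2$, and hence
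$$\int_U|\Phi|\,d\mu\le C\big(KmYW/|\mathcal P|\big)^{1/2}.\tag{3.5}$$

*Step 3: there are few clusters.* Cut $\Sigma$ after every element of rank at least $i$, and call the pieces *clusters*. Suppose an interval of length $Y=B^{i+200}$ contains $H^2$ elements of rank at least $i$, and form $\Phi$ from them.

In $\int|\Phi O_i|\,d\mu$, the set $E_i$ contributes $o(\kappa)$. The set $\{i<\tau\le i+200\}$ contributes at most $\kappa/10$. The rest contributes $o(\kappa)$, by (3.5) with $m=H/Y$. This contradicts (3.4). So an interval of length $B^{i+200}$ meets at most $H^2+1$ clusters.

*Step 4: the clusters are short.* Put $l=i+4$ and $Y=B^{l+1}$. Suppose some cluster has diameter greater than $Y$, and let $p_0$ be the right endpoint of the last such cluster. By Step 3 there is a positive integer $h\le BY$ such that $[p_0+h-5Y,\,p_0+h+5Y]$ misses $\Sigma$.

The elements of $\Sigma\cap[p_0-Y,p_0)$ have rank less than $i$, and an element of rank $r$ is followed by another within $2B^{r+2}$. So for some $r<i$, at least $YB^{-r-3}$ of them have rank $r$. Form $\Phi$ from these.

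In each arc $I$ of level $l$, choose a subarc of level $l+3$ of largest $\mu$-measure, and a point $t_I$ in it. Put $\chi=e(-ht_I)$ on $I$. The spectrum of $\Phi O_r\tilde\chi\,e(ht)$ misses $\Sigma$. So (3.2) and (3.4) give
$$\kappa/2\le\int|\Phi O_r|\,|1-\chi(t)e(ht)|\,d\mu+o(\kappa).$$
Three sets contribute only $o(\kappa)$ to this integral:

- the set $E_r$;
- the arcs of level $l$ with $\mu$-measure at most $B^{-r-4}$, by (3.5);
- the chosen subarcs, on which $|1-\chi(t)e(ht)|\le2\pi/B$.

Any other point $t$ has $\tau(t)>r$ and $\mu(I_l(t))>B^{-r-4}>HB^{-l}$, and it lies outside the chosen subarc. So it belongs to $T_l$. Thus $\kappa/2\le\kappa/5+o(\kappa)$, a contradiction.

Every cluster therefore has diameter at most $B^{i+5}=A^j/B$. Together with Step 3, this shows that $j$ is sparse. ∎

**Lemma 3.6.** *For all but $O(\sqrt d\,\ell^{5/2})$ of the integers $j\in[1,d]$, the interval $[A^j,A^{j+1}]$ is a gap.*

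*Proof.* Say that $p$ *sees* $j$ if $A^j\le|m-p|<A^{j+1}$ for some $m\in\Sigma$. Let $G$ be the set of $j\in[4,d]$ for which $j-3$, $j-2$ and $j-1$ are sparse.

*Step 1.* Suppose $0$ sees $k\in G$. We find $\lambda_k\in\Sigma\cap[A^k/2,2A^{k+1}]$ that sees only $O(\ell)$ elements of $G$ below $k$.

A *state* is a pair $(p,j)$ with $p\in\Sigma$, $j\ge1$ and $\Sigma\cap(p,p+A^j]=\emptyset$. Its *weight* is $\|w\|_{[p-A^j,p+A^j]}$, which lies in $[\kappa,K]$. If $j$ is sparse and $m\in\Sigma$, then there is a state $(p,j)$ with $m\le p\le m+4BA^j$. Start with such a state $(p,k-2)$, obtained from some $m\in\Sigma\cap[A^k,A^{k+1})$.

At a state $(p,j)$, call $i\in[3,j-2]$ *eligible* if $p$ sees $i$ and $i-2$ is sparse. Let $C_0$ be a large constant. If fewer than $C_0$ indices are eligible, stop and put $\lambda_k=p$.

Otherwise, take at least half of the $C_0$ largest eligible indices, all of one parity, and apply Lemma 3.2. For one of them, say $i$, the norm $\|w\|_{[p-2A^{i+1},\,p-A^i/2]}$ is at most half the weight. Choose $m\in\Sigma$ with $A^i\le p-m<A^{i+1}$, and pass to a state $(p',i-2)$ obtained from $m$. The new weight is at most half the old one. So the process stops after $O(\ell)$ steps.

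For the step just described, $|\lambda_k-p|\le2A^{i+1}$. Suppose $\lambda_k$ sees $h\in G$ with $i+2\le h\le j-3$. Then $p$ sees one of $h-1,h,h+1$, and that index is among the $C_0$ largest eligible ones. So $\lambda_k$ sees $O(1)$ elements of $G\cap[i-4,j-3]$. At the last state $(\lambda_k,j)$, it sees fewer than $C_0$ elements of $G\cap[1,j-2]$. Summing over the steps proves the claim.

*Step 2.* Let $\mathcal O$ be the set of $k$ seen by $0$ for which $k-1,k,k+1\in G$. Choosing greedily from the top, we find $\mathcal V\subset\mathcal O$ with $|\mathcal V|\ge c|\mathcal O|/\ell$ and the following property. Whenever $j<k$ lie in $\mathcal V$, we have $k-j\ge3$, and $\lambda_k$ sees none of $j-1,j,j+1$.

Put $g_k=\operatorname{Re}\psi_{\lambda_k}$ for $k\in\mathcal V$. Consider a product of two or more distinct $g_k$, and let $k>j$ be its two largest indices. Its frequencies have the form $\pm\lambda_k+u$ with $A^j/4\le|u|\le3A^{j+1}$. They therefore lie outside $\Sigma=-\Sigma$. Hence
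$$0\le\int w\prod_{k\in\mathcal V}(1-g_k)\le K-\kappa|\mathcal V|,$$
and $|\mathcal O|\le CK\ell/\kappa$.

If $j\ge2$ and $0$ sees none of $j-1,j,j+1$, then $[A^j,A^{j+1}]$ is a gap. Lemma 3.5 now completes the proof. ∎

From now on $P=\sum_{j=0}^np_jz^j$ is self-reciprocal with coefficients in a finite set $S\subset\mathbb Z$. We put $N=n+1$ and
$$f(t)=e(-nt)P(e(2t))=\sum_{|i|<N}a_ie(it).$$
Thus $f$ is real and even, and $a_i=0$ unless $i\equiv n\pmod2$. We assume that $f$ has at most $d$ distinct zeros in $\mathbb T$, with $d$ large.

**Lemma 3.7.** *There are integers $B=d^{C}$, $A=B^{100}$ and $q$, and a set $\Lambda\subset\mathbb Z$, with $q,|\Lambda|\le\exp(3\sqrt d\,\ell^2)$, such that the following hold.*

(a) *On each gap, $(a_i)$ agrees with a $q$-periodic integer sequence having at most $B$ frequencies. We call it the pattern of the gap.*

(b) *All but $O(\sqrt d\,\ell^{5/2})$ of the integers $j\in[1,d]$ are good. This means that $j$ is sparse, $[A^j,A^{j+1}]$ is a gap, and $i\mapsto a_{i-N}$ is $q$-periodic on that interval.*

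*Proof.* Let $M=\max|a_i|$. Apply Lemmas 3.3–3.6 to $f(t)(2M+1+2\cos2\pi Nt)$, which has the same sign changes as $f$. Its coefficients
$$\tilde a_i=(2M+1)a_i+a_{i-N}+a_{i+N}$$
lie in a finite set $\tilde S$ depending only on $S$.

At most one of $a_{i\pm N}$ is nonzero, so $a_i$ is the integer nearest to $\tilde a_i/(2M+1)$. Thus $a_i$ is a fixed polynomial in $\tilde a_i$ of degree less than $|\tilde S|$. As $(|\Gamma|+1)^{|\tilde S|}\le B$, this gives (a). For $i>0$ we have $a_{i-N}=\tilde a_i-(2M+1)a_i$, which gives (b). ∎

**Lemma 3.8.** *Let $J=\lceil\sqrt d\,\ell^3\rceil$. The pattern of every gap of length at least $A^J$ has mean zero.*

*Proof.* Let $s_m=\sum_{i<m}a_i$, and let $\Omega(y)$ be the maximum of
$$|s_{m+h+h'}-s_{m+h}-s_{m+h'}+s_m|\tag{3.6}$$
over $m\in\mathbb Z$ and $0\le h,h'\le y$. Clearly $\Omega(ky)\le k^2\Omega(y)$. We claim that
$$\Omega(A^{j+1})\le A^{0.8}\,\Omega(A^j)\quad\text{if $j$ is good and }A^j\ge q.\tag{3.7}$$

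Put $D_h(t)=\sum_{0\le i<h}e(-it)$. Then (3.6) equals $|\int fR|$, where $R=e(-mt)(e(-t)-1)D_hD_{h'}$. Note that $|R|\le2|D_h|$. We use two observations, valid for every multiple $x$ of $q$ in $[A^j,A^{j+1}]$.

(i) Replacing $f$ by $fF_x$ or $fF_x^2$ changes $\int fR$ by $O(\Omega(x))$. Indeed, the changes in $s_m$ are averages of second differences with step at most $x$.

(ii) The coefficients $b_i$ of $fF_x$ satisfy $|b_{i+1}-b_i|\le\Omega(x)/x^2$. Also $b_{i+1}=b_i$ unless $i$ is within $x$ of $\Lambda$. So, by sparseness, the variation of $(b_i)$ on any interval of length $2A^{j+1}$ is $O(B\,\Omega(x)/x)$.

Choose a multiple $x$ of $q$ in $[A^j,2A^j]$. Put $g=fF_x$ and $X=A^{1/2}x$, and let $h,h'\le X$. Apply Lemma 3.1 to the sign changes of $f$ together with a double point at $0$. We obtain $Q$ of degree at most $A^{j+1}/8$ with
$$fQ\ge0,\qquad Q(0)=0,\qquad\|1-Q^2\|_1\le Cd^2/(Ax).$$

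Only the coefficients of $(e(-t)-1)g$ within $A^{j+1}/2$ of $m$ contribute to $\int gF_xR(1-Q^2)$. So by (ii),
$$\Big|\int gF_xR(1-Q^2)\Big|\le C\,\frac{B\,\Omega(x)}x\,X^2\,\frac{d^2}{Ax}=CBd^2\,\Omega(x).$$

Next put $u=\sqrt{Xx}$ and $G=F_x\cdot(|D_h|^2/u+u)$. Then $F_x|R|\le G$ and $\int G\le2A^{1/4}$. Since $j$ is good, $b_i$ has a constant value $\gamma$ for $2x\le|i|\le A^{j+1}/2$. The polynomial $QG$ has degree below $A^{j+1}/2$, and its coefficients sum to $0$. Hence
$$\Big|\int gF_xRQ^2\Big|\le\int gQG=\sum_{|i|<2x}(b_i-\gamma)\,\widehat{QG}(-i)\le CA^{1/4}\,\Omega(x).$$
By (i), these two estimates give $\Omega(X)\le CA^{1/4}\Omega(x)$.

Now use (i) and (ii) with $X$ in place of $x$, for $h,h'\le A^{j+1}$. The coefficients of $D_hD_{h'}$ are at most $A^{j+1}$, so
$$\Omega(A^{j+1})\le CBA^{1/2}\,\Omega(X)\le CBA^{3/4}\,\Omega(A^j).$$
This proves (3.7).

Inequality (3.7) applies to all but $o(J)$ of the indices $j<J$. So for $y=A^J$ we have $\Omega(y)\le y^{0.85}$. Two consecutive maximal gaps of length at least $y$ are at distance $O(|\Lambda|y)$. Move a window of length $q\lfloor y/q\rfloor$ from one to the other in $O(|\Lambda|)$ steps of size at most $y$. This shows that the means of their patterns differ by $O(|\Lambda|y^{-0.15})<1/q$. The means lie in $q^{-1}\mathbb Z$, so they are equal. The unbounded gaps have pattern $0$, and the lemma follows. ∎

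The next lemma compares the middle of the spectrum with its ends. For $X\in\mathbb N$ and a trigonometric polynomial $g$, put
$$\omega(i)=\max(0,1-|i|/X),\qquad g_m(t)=\sum_i\omega(i)\hat g(m+i)e(it).$$

**Lemma 3.9.** *Let $g$ be real, of degree at most $N+X$, with $|\hat g|\le C$ and at most $s$ sign changes, where $4\le4s^2\le X\le N/6$. Suppose each interval of length $4X$ contains at most $T$ points of its spectrum, where $1\le T\le X$. Put*
$$\Delta=\|g_0\|_2^2-4\|g_N\|_2^2,\qquad\varepsilon=s^2T\sqrt{T/X}.$$
*Then*
$$\big\||g_0|^2-4|g_N|^2\big\|_1\le\Delta+C\varepsilon,\qquad\|g_m\|_2^2\le C(\Delta+C\varepsilon)\quad(3X\le m\le N-3X).$$

*Proof.* Let $R=\sqrt{TX}$. By Lemma 3.1 there is a $Q$ of degree at most $R$ such that $v:=gQ\ge0$, $\|1-Q^2\|_1\le Cs^2/R$, and $\sum|i\hat Q(i)|\le C\sqrt s\,R$. Since $\omega$ is $1/X$-Lipschitz,
$$\|v_m-Qg_m\|_2\le C\sqrt{sT}\,R/X.$$
Also $\|g_m\|_\infty\le CT$ and $\|g_m\|_2^2\le CT$. Therefore $\||v_m|^2-|g_m|^2\|_1\le C\varepsilon$ for every $m$. So it suffices to prove the pointwise inequalities
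$$v_0\ge2|v_N|,\qquad|v_m|^2\le C(v_0^2-4|v_N|^2)\quad(3X\le m\le N-3X).\tag{3.8}$$

Fix $t$, and let $c_m$ be the Fourier coefficients of the nonnegative function $u\mapsto v(t+u)\,XF_X(u)$. Then $|c_m|=|v_m(t)|$, and $c_m=0$ for $|m|\ge N+3X$. Average this function over the $N$ points $u\in(\theta+\mathbb Z)/N$, with and without the factor $e(-mu)$. The triangle inequality gives
$$|c_m+c_{m-N}e(-\theta)|\le c_0+2\operatorname{Re}(c_Ne(\theta))\qquad\text{for all }\theta.$$

The right side has minimum $\gamma=c_0-2|c_N|\ge0$, attained at some $\theta_0$. Comparing $\theta_0$ with $\theta_0+\delta$, we get $|c_m|\delta\le C(\gamma+c_0\delta^2)$ for $0<\delta\le1/2$. Optimizing in $\delta$ gives $|c_m|^2\le C\gamma c_0$, which proves (3.8). ∎

Our last lemma treats a borderline case that arises for Littlewood polynomials of odd degree.

**Lemma 3.10.** *Let $N$ be even, and suppose $a_i=\pm1$ for all odd $i$ with $|i|<N$. Let $b$ be a $q$-periodic sequence with $b(-i)=-b(i)$, equal to $\pm1$ at odd integers and to $0$ at even integers. Put*
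$$\mathcal D=\{0<i<N:\ a_i\ne b(i)\}.$$
*If $q$, $|\mathcal D|$ and the number of distinct zeros of $f$ are at most $Y$, where $Y$ is a large integer, then $N\le Y^C$.*

*Proof.* Suppose $N\ge Y^{200}$. In this proof $o(1)$ refers to $Y\to\infty$. Put $X=Y^{100}$. Choose a multiple $h$ of $2q$ in $[Y^{10},2Y^{10}]$ that is not a difference of two elements of $\mathcal D\cup-\mathcal D$. Define
$$\sigma_0=\sum_{i\in\mathcal D,\ i>h}\omega(i)^2,\qquad\sigma_1=|\{i<h:\ N-i\in\mathcal D\}|,\qquad\sigma_2=\sum_{N-i\in\mathcal D,\ i>h}\omega(i)^2.$$

*Step 1.* We show that
$$\sigma_0\le\sigma_1+\sigma_2+o(1).\tag{3.9}$$
Write $b(i)=\sum_z\rho_z\sin2\pi iz$, where $z$ runs over $q^{-1}\mathbb Z/\mathbb Z$, $\rho_{-z}=-\rho_z$ and $|\rho_z|\le1$. Then
$$f(t)=-2\sum_z\rho_z\sum_{0<i<N}\sin2\pi i(t-z)+O(Y).$$
Summing the inner series gives
$$f(z+u)=-\rho_z(1-\cos2\pi Nu)\cot\pi u+O(Y^2),\qquad|u|\le1/(2q).$$

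Let $u\in N^{-1}\mathbb Z$ with $0<u\le Y^{-8}$. If $|\rho_z|<Y^{-5}$, then $\rho_zf(z+u)=O(Y^{-3})$. Otherwise $\rho_zf(z+u+1/(2N))<0$. In that case $\rho_zf(z+u)\le0$, unless $f$ has a zero between these two points. On the other hand,
$$\sum_z\rho_zf(z+u)=-2\sum_{0<i<N}a_ib(i)\sin2\pi iu=4\sum_{i\in\mathcal D}\sin2\pi iu.$$
Hence, for all but at most $Y$ of these $u$,
$$\sum_{i\in\mathcal D}\sin2\pi iu\le CY^{-2}.\tag{3.10}$$

Take the odd $N$-periodic sequence that equals $\omega(i)^2$ for $0<i\le N/2$, and let $\eta$ be its convolution with $\hat F_h$. Then $|\eta|\le1$ and $\eta(N-i)=-\eta(i)$. Also $\eta(i)\ge-Ch/X$ for $0<i<h$, and $\eta(i)=\omega(i)^2+O(h/X)$ for $h<i\le N/2$. So
$$\sum_{i\in\mathcal D}\eta(i)\ge\sigma_0-\sigma_1-\sigma_2-o(1).$$

We can expand $\eta(i)=\sum_uc_u\sin2\pi iu$ over $u\in N^{-1}\mathbb Z\cap(0,1/2)$, where
$$c_u=\frac4NF_h(u)\sum_{i>0}\omega(i)^2\sin2\pi iu.$$
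By convexity, $\omega^2$ is a nonnegative combination of the sequences $\max(0,m-|i|)$. For $0<\theta<\pi$,
$$\sum_{0<i<m}(m-i)\sin i\theta=\frac{m\sin\theta-\sin m\theta}{4\sin^2(\theta/2)}\ge0.$$
Thus $c_u\ge0$. Partial summation gives $c_u\le CN^{-1}F_h(u)\min(X,1/u)$.

Now use (3.10) where it holds, and the trivial bound $Y$ for the exceptional $u$ and for $u>Y^{-8}$. We get
$$\sum_{i\in\mathcal D}\eta(i)\le CY^{-2}\log X+\frac{CY^2X}N+\frac{CY}{(hY^{-8})^2}=o(1).$$
This proves (3.9).

*Step 2.* Let $g=2f\sin\pi ht$, so that $|\hat g(i+h/2)|=|a_i-a_{i+h}|$. Lemma 3.9 applies with $s,T=O(Y^{10})$, and then $\varepsilon=o(1)$. We compute $\Delta$ by counting the pairs $\{i,i+h\}$ of odd integers.

If $\mathcal D$ were empty, the only contributions to $\|g_0\|_2^2$ would be $4$ from each of the $h/2$ pairs straddling $0$. The only contributions to $\|g_N\|_2^2$ would be $1$ from each of the $h/2$ pairs straddling $N$. The weights $\omega^2$ alter these totals by $o(1)$.

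No pair contains two elements of $\mathcal D\cup-\mathcal D$, so the effects of these elements add. An element within $h$ of $0$ removes $4$ from one pair and adds $4$ to another. An element within $h$ of $\pm N$ adds $4$ to one pair. Any other element adds $4$ to two pairs. Consequently
$$\|g_0\|_2^2=2h+16\sigma_0+o(1),\qquad\|g_N\|_2^2=h/2+4\sigma_1+8\sigma_2+o(1).$$
By (3.9), $\Delta=16(\sigma_0-\sigma_1-2\sigma_2)+o(1)\le o(1)$. Lemma 3.9 now gives
$$\big\||g_0|^2-4|g_N|^2\big\|_1=o(1).\tag{3.11}$$
It also gives $\hat g(m)=0$ for $3X\le m\le N-3X$, since $|\hat g(m)|$ is an integer. So every element of $\mathcal D$ is within $4X$ of $0$ or $N$.

*Step 3.* We may assume $N\ge(Y^{101})^{200}$. Repeat Steps 1 and 2 with $Y^{101}$ in place of $Y$, and let $h$, $X$ and $g$ denote the new objects. Now
$$g=G_0+2\operatorname{Re}\big(G_1e(Nt)\big),$$
where $G_0$ is real, $G_1\not\equiv0$, and both have degree at most $2h$. Removing the weights $\omega$ in (3.11) costs $O(h^3/X)=o(1)$. As $G_0^2-4|G_1|^2$ has integer coefficients, it vanishes identically.

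Thus $\zeta=2G_1e(Nt)/G_0$ is a rational function of $e(t)$ that is unimodular on $\mathbb T$. Its winding number is $N+O(h)$, and $g=G_0(1+\operatorname{Re}\zeta)$. So $g$ has at least $N-O(h)$ distinct zeros, and hence so does $f$. This exceeds $Y$, a contradiction. ∎

## 4. Proof of the Theorems

We keep the notation of Lemmas 3.7 and 3.8. The function $f$ has at most $2\,\mathrm{NZ}(P)$ distinct zeros. So we take $d=\max(2\,\mathrm{NZ}(P),d_0)$, with $d_0$ large in terms of $S$. Note that $\log A^J\le C\sqrt d\,\ell^4$.

*Proof of Theorem 2.3.* A sum of $q$ consecutive coefficients of $P$ is a sum of $2q$ consecutive $a_i$. By Lemma 3.8 it vanishes unless its first index is within $A^J+2q$ of $\Lambda$. Hence
$$\mathrm{NC}_q(P)\le C|\Lambda|A^J\le\exp(C\sqrt d\,\ell^4).$$
Grouping the coefficients in blocks of $q$ gives $|P(1)|\le Cq(\mathrm{NC}_q(P)+1)$. Take $k=q$. ∎

*Proof of Theorem 2.1.* It suffices to show that $\mathrm{NC}(P)\le\exp(C\sqrt d\,\ell^4)$. In case 1 we have $\mathrm{NC}(P)\le|P(1)|$, so Theorem 2.3 applies. In cases 2 and 3 we have $\mathrm{NC}(P)=N$, and we may assume $N\ge A^{4J}$.

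Choose a good $j\in[2J,3J]$. Put $x=A^j$ and $X=\lfloor Ax/10\rfloor$, and let $h$ be a multiple of $q$ in $[B^{10}x,2B^{10}x]$. There are $q$-periodic sequences $b,b'$ such that
$$a_i=b(i),\qquad a_{i-N}=b'(i)\qquad(x\le i\le Ax).$$
Each of the intervals $[x,Ax]$ and $[x-N,Ax-N]$ contains a gap of length $A^J$. So $b$ and $b'$ have mean zero by Lemma 3.8. Each of them takes values in $S$ on one parity class and vanishes on the other. Write $\check b(i)=b(-i)$, and let $\mathbb E$ denote the mean over a period.

Apply Lemma 3.9 to $g=|1-e(ht)|^2f$, whose coefficients are $2a_i-a_{i+h}-a_{i-h}$. They vanish unless $i$ is within $h$ of $\Lambda$. Since $j$ is sparse, we may take $s=d$ and $T=CBh$. This gives $\varepsilon=O(hB^{-10})$.

With $O(x)$ exceptions, the coefficients of $g$ near $0$ and $-N$ are as follows. For $|i|<h$,
$$|\hat g(i)|=|b(i)-\check b(i)|,\qquad|\hat g(i-N)|=|b'(i)|,$$
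and both vanish for $h\le|i|\le X$. Since $\|g_N\|_2=\|g_{-N}\|_2$, it follows that
$$\Delta=2h\big(\mathbb E(b-\check b)^2-4\,\mathbb E\,b'^2\big)+O(hB^{-10}).\tag{4.1}$$
Lemma 3.9 gives $\Delta\ge-C\varepsilon$, so
$$4\,\mathbb E\,b'^2\le\mathbb E(b-\check b)^2+O(B^{-10}).\tag{4.2}$$

*Case 3.* For $u,v\in S$ we have $(u+\alpha')(u-\beta')\ge0$ and
$$(u-v)^2\le(\alpha+\beta)\min(2\alpha+u+v,\ 2\beta-u-v).$$
Average these inequalities over the relevant parity classes. Since the means vanish,
$$4\,\mathbb E\,b'^2\ge2\alpha'\beta',\qquad\mathbb E(b-\check b)^2\le(\alpha+\beta)\min(\alpha,\beta).$$
So (4.2) contradicts (2.1).

*Case 2.* We may take $S=\{-1,1\}$. Then $\mathbb E\,b^2=\mathbb E\,b'^2=1/2$, and (4.2) says that $\mathbb E(b+\check b)^2=O(B^{-10})$. A nonzero sequence with at most $2B$ frequencies cannot vanish at $2B$ consecutive integers. Hence $\check b=-b$.

If $n$ is even, this is impossible, because $b(0)=\pm1$. So let $n$ be odd. By (4.1) and Lemma 3.9,
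$$\|g_m\|_2^2=O(hB^{-10}),\qquad3X\le m\le N-3X.\tag{4.3}$$

Suppose two gaps of length $3h$ in $[3X,N-3X]$, at distance at most $20Bh$, have different patterns. The patterns then differ on at least $ch/B$ residue classes modulo $h$. In each such class, some second difference $2a_i-a_{i+h}-a_{i-h}$ is nonzero, with $i$ in the convex hull of the two gaps. This contradicts (4.3).

By sparseness, every interval of length $10Bh$ contains a gap of length $3h$. Also $[3X,4X]$ is a gap with pattern $b$. So every gap of length $3h$ in $[3X,N-3X]$ has pattern $b$, and
$$|\{0<i<N:\ a_i\ne b(i)\}|\le6X+(3h+1)(|\Lambda|+1)\le A^{4J}.$$
Lemma 3.10 with $Y=A^{4J}$ gives $N\le\exp(C\sqrt d\,\ell^4)$, as required. ∎

*Proof of Corollary 2.2.* Apply Theorem 2.1 with $S=\{-1,1\}$ and $\mathrm{NC}(P)=n+1$. ∎
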